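# A short proof of the state-sum theorem for charge-conserving Yang–Baxter operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo and Rodríguez Sierra determined all diagonal enhancements of charge-conserving Yang–Baxter operators. They showed that the resulting link invariants are exactly certain state sums of HOMFLY–PT polynomials of sublinks, weighted by linking numbers. We give a short proof of their four main theorems. It uses only Turaev's construction and the skein characterization of the HOMFLY–PT polynomial. The classification of charge-conserving solutions, which their proof quotes, is proved here in about a page. The argument also shows that non-diagonal invertible enhancements give no further invariants.

## 1. Introduction

### 1.1 Previous work and what is new

Charge-conserving solutions of the Yang–Baxter equation were described by Hazewinkel [H], who also gave a criterion for enhancing them and preliminary results on their link invariants (see also [Ma]). Martin and Rowell [MR] classified these solutions by solving dimensions two and three and then gluing.

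The complete description of the link invariants is due to Galindo and Rodríguez Sierra [GR, Theorems A–D], and theirs is the only proof I know. State sums of the same shape arose earlier from the Yokonuma–Hecke algebras, in work of Lickorish [CJKL, Appendix B] and of Poulain d'Andecy and Wagner [PW].

This note gives a simpler proof of Theorems A–D of [GR], at full strength. It differs from theirs in four places.

1. **The classification is proved rather than quoted.** It follows from three scalar identities, through a single "sliding rule" (Section 2). No list of low-dimensional solutions is needed.
2. **The enhancement equations are solved by one recursion** (Section 3).
3. **The state sum follows by switching crossings** (Section 4). In [GR] the operator is first brought to a normal form. A second theorem of Martin and Rowell [MR2] shows that this preserves the braid representations, and tensor factors are then regrouped letter by letter along a braid word. We need none of these three steps.
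4. **Realization is one construction** (Section 5), with no separate case for $Q^2=-1$.

Since $R$ is never replaced by a normal form, the proof also covers non-diagonal invertible enhancements (Section 6), which are not classified in [GR].

Two ideas are borrowed. As I recall them, [H] orders the basis by the nonvanishing of diagonal coefficients, and Ogievetsky's treatment of "ice" matrices [O] uses a similar oriented graph. I have not been able to compare details with those two texts. Separating components by switching mixed crossings is a standard skein technique [LM, CJKL].

### 1.2 Definitions

Let $V$ be a complex vector space with finite basis $(e_i)_{i\in I}$. An operator $R$ on $V\otimes V$ is *charge-conserving* if it can be written as
$$R(e_i\otimes e_j)=d_{ij}\,e_i\otimes e_j+c_{ij}\,e_j\otimes e_i,\qquad c_{ii}=0 .$$
Put $p_{ij}=p_{ji}=c_{ij}c_{ji}$. Let $R_k$ denote $R$ acting on the tensor factors $k,k+1$. We call $R$ a *Yang–Baxter operator* if it is invertible and $R_1R_2R_1=R_2R_1R_2$.

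An *enhancement* of a Yang–Baxter operator $R$ is a triple $(R,\mu,\alpha)$, with $\mu\in\mathrm{GL}(V)$ and $\alpha\in\mathbb C^\times$, such that $\mu\otimes\mu$ commutes with $R$ and
$$\operatorname{tr}_2\big(R^{\pm1}(1\otimes\mu)\big)=\alpha^{\pm1}\,\mathrm{id}. \tag{1}$$
Here $\operatorname{tr}_2$ is the partial trace over the second factor, and Turaev's scalar $\beta$ has been absorbed into $\mu$. The enhancement is *diagonal* if $\mu e_i=\mu_ie_i$ for all $i$. For diagonal $\mu$ and charge-conserving $R$, the commutation condition is automatic.

Let $\rho$ be the representation $\sigma_k\mapsto\alpha^{-1}R_k$ of the braid group $B_r$. We use two published facts.

**(T)** [T, Theorems 3.1.2 and 3.2.1]. For an enhancement and $\xi\in B_r$, the number $T(\widehat\xi)=\operatorname{tr}(\rho(\xi)\mu^{\otimes r})$ is an invariant of the oriented link $\widehat\xi$, the closure of $\xi$. If $R+abR^{-1}=a+b$, then for every skein triple
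$$\alpha\,T(L_+)+ab\,\alpha^{-1}T(L_-)=(a+b)\,T(L_0).$$

**(P)** [HOMFLY, PT, LM]. Let $A,z\in\mathbb C^\times$. A complex-valued invariant $F$ of oriented links satisfying $AF(L_+)-A^{-1}F(L_-)=zF(L_0)$ is given by $F(L)=F(\bigcirc)P_L(A,z)$. Here $P$ is the HOMFLY–PT polynomial with this skein relation and with value $1$ on the unknot $\bigcirc$.

### 1.3 Statements

*Standard data* on $I$ consist of:

- a partition of $I$ into *components* $\Lambda_1,\dots,\Lambda_m$, and numbers $\kappa_{st}=\kappa_{ts}\neq0$ for $s\ne t$;
- for each component, an ordered partition into *classes* $C_1,\dots,C_\ell$, numbers $a,b$ with $ab(a+b)\ne0$, and signs $\theta_1,\dots,\theta_\ell\in\{\pm1\}$.

Put $v_\nu=a$ if $\theta_\nu=1$, and $v_\nu=b$ if $\theta_\nu=-1$. We say that $R$ *has* these data if its coefficients are as follows.

| position of $i$ and $j$ | $d_{ij}$ | $d_{ji}$ | off-diagonal coefficients |
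|---|---|---|---|
| both in $C_\nu$ | $v_\nu$ | $v_\nu$ | $c_{ij}=c_{ji}=0$ |
| same component, $i$ in an earlier class than $j$ | $a+b$ | $0$ | $p_{ij}=-ab$ |
| $i\in\Lambda_s$, $j\in\Lambda_t$, $s\ne t$ | $0$ | $0$ | $p_{ij}=\kappa_{st}$ |

*Table 1.*

**Proposition 1** ([H], [MR]). *A charge-conserving operator is a Yang–Baxter operator if and only if it has standard data.*

Our components, classes, $v_\nu$ and $a,b$ are the connected components, scalar classes, class scalars and spectral parameters of [GR]. There one takes $a=b$ if $\ell=1$, and all $\theta_\nu=1$ if $a=b$. We allow any standard data, including these.

For each component put
$$q=-a/b,\qquad h_0=0,\qquad h_\nu=\theta_1+\dots+\theta_\nu,\qquad n=h_\ell,\qquad \mathcal E=-ab\,q^n.$$
A subscript $s$ on these or later parameters refers to the component $\Lambda_s$.

**Theorem** ([GR, Theorems A–D]). *Let $R$ be a charge-conserving Yang–Baxter operator, and fix standard data for it.*

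**(A)** *For diagonal $\mu\in\mathrm{GL}(V)$, the triple $(R,\mu,\alpha)$ is an enhancement if and only if, in every component, $\alpha^2=\mathcal E$ and*
$$\sum_{i\in C_\nu}\mu_i=\alpha^{-1}v_\nu\,q^{h_{\nu-1}}\qquad(1\le\nu\le\ell). \tag{2}$$
*A diagonal enhancement exists if and only if $\mathcal E_1=\dots=\mathcal E_m$.*

**(B)** *Let $(R,\mu,\alpha)$ be a diagonal enhancement. In each component choose $u$ with $u^2=-ab$, and put $Q=a/u$ and $\varepsilon=\alpha/(uQ^n)$. Then $Q^2\ne1$ and $\varepsilon=\pm1$. Put*
$$A=\varepsilon Q^n,\qquad z=Q-Q^{-1},\qquad \delta=\frac{A-A^{-1}}{z}=\varepsilon\,\frac{Q^n-Q^{-n}}{Q-Q^{-1}}.$$
*If $m=1$, then $T(L)=\delta\,P_L(A,z)$ for every oriented link $L$.*

**(C)** *For any $m$, put $\omega_{st}=\kappa_{st}/\alpha^2$. Then*
$$T(L)=\sum_{\chi}\ \prod_{s<t}\omega_{st}^{\operatorname{lk}(L_s,L_t)}\prod_{s:\,L_s\ne\varnothing}\delta_s\,P_{L_s}(A_s,z_s). \tag{3}$$
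*Here $\chi$ runs over the colourings of the components of $L$ by $1,\dots,m$, and $L_s$ is the sublink of colour $s$.*

**(D)** *For any $m\geq 1$, any $Q_s\in\mathbb C^\times$ with $Q_s^2\ne1$, and any $n_s\in\mathbb Z$, $\varepsilon_s=\pm1$ and $\omega_{st}=\omega_{ts}\in\mathbb C^\times$, the right side of (3) is the invariant of a diagonal enhancement, with $\alpha=1$, of some charge-conserving Yang–Baxter operator. Hence the invariants of diagonal enhancements are exactly these state sums.*

## 2. Proof of Proposition 1

Abbreviate $e_i\otimes e_j\otimes e_k$ to $ijk$. Applying the two sides of the Yang–Baxter equation to $ijk$ gives the following terms, whether or not the indices are distinct.

| term | coefficient from $R_1R_2R_1$ | coefficient from $R_2R_1R_2$ |
|---|---|---|
| $ijk$ | $d_{ij}^2d_{jk}+p_{ij}d_{ik}$ | $d_{ij}d_{jk}^2+p_{jk}d_{ik}$ |
| $jik$ | $c_{ij}(d_{ij}d_{jk}+d_{ji}d_{ik})$ | $c_{ij}d_{ik}d_{jk}$ |
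| $ikj$ | $c_{jk}d_{ij}d_{ik}$ | $c_{jk}(d_{ij}d_{jk}+d_{ik}d_{kj})$ |

The remaining terms are the same on both sides:
$$c_{ij}c_{ik}d_{jk}\;jki+c_{ik}c_{jk}d_{ij}\;kij+c_{ij}c_{ik}c_{jk}\;kji.$$
The second row vanishes if $i=j$ and the third vanishes if $j=k$, so the nonzero rows involve distinct basis tensors. The Yang–Baxter equation is therefore equivalent to the following identities, for all $i,j,k\in I$:
$$d_{ij}d_{jk}(d_{ij}-d_{jk})=d_{ik}(p_{jk}-p_{ij}), \tag{Y1}$$
$$c_{ij}\,(d_{ij}d_{jk}+d_{ji}d_{ik}-d_{ik}d_{jk})=0, \tag{Y2}$$
$$c_{jk}\,(d_{ij}d_{jk}+d_{ik}d_{kj}-d_{ij}d_{ik})=0. \tag{Y3}$$
Moreover, $R$ is invertible if and only if $d_{ij}d_{ji}\ne p_{ij}$ for all $i,j$.

Write $i\preceq j$ if $d_{ij}\neq0$, and put
$$f_{ij}(X)=X^2-d_{ij}X-p_{ij}.$$

### Necessity

Let $R$ be a Yang–Baxter operator. Invertibility gives $i\preceq i$. Equation (Y2) with $k=i$ reads $c_{ij}d_{ij}d_{ji}=0$. Together with invertibility, this gives:
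$$\text{if } i\preceq j\text{ and }j\preceq i,\text{ then } c_{ij}=c_{ji}=0;\quad\text{otherwise } p_{ij}\ne0. \tag{4}$$

**Sliding rule for the pair $(i,j)$.** *Suppose $j\not\preceq i$. Then $f_{ik}=f_{ij}$ whenever $j\preceq k$, and $f_{kj}=f_{ij}$ whenever $k\preceq i$.*

*Proof.* We have $d_{ji}=0$ and $c_{ij}\ne0$. So (Y2) at $(i,j,k)$ and (Y1) at $(j,i,k)$ become
$$d_{jk}(d_{ij}-d_{ik})=0,\qquad d_{jk}(p_{ij}-p_{ik})=0.$$
Likewise (Y3) at $(k,i,j)$ and (Y1) at $(k,j,i)$ become
$$d_{ki}(d_{ij}-d_{kj})=0,\qquad d_{ki}(p_{ij}-p_{kj})=0.\qquad\square$$

*The relation $\preceq$ is transitive.* Suppose $i\preceq j\preceq k$ but $i\not\preceq k$. The rule for $(k,i)$ gives $p_{ji}=p_{ki}\ne0$, so $j\not\preceq i$ by (4). The rule for $(i,j)$ then gives $d_{ik}=d_{ij}\neq0$, a contradiction.

*Third row of Table 1.* Let $i,j$ be incomparable, and let $k$ be comparable with $j$.

- If $j\preceq k$, the rule for $(i,j)$ gives $f_{ik}=f_{ij}$, and transitivity gives $k\not\preceq i$.
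- If $k\preceq j$, the rule for $(j,i)$ gives $f_{ki}=f_{ji}$, and transitivity gives $i\not\preceq k$.

In both cases $i,k$ are incomparable and $p_{ik}=p_{ij}$. So comparability is an equivalence relation, and we take its equivalence classes as the components. For $i\in\Lambda_s$ and $j\in\Lambda_t$ with $s\ne t$, the nonzero number $p_{ij}$ depends only on $s$ and $t$. Call it $\kappa_{st}$.

*Second row.* On a component, $\preceq$ is a total preorder, so it splits the component into ordered classes $C_1,\dots,C_\ell$. Suppose $\ell\ge2$, and fix $i_0\in C_1$ and $j_0\in C_\ell$. If $i$ lies in an earlier class than $j$, two slides give
$$f_{ij}=f_{ij_0}=f_{i_0j_0}.$$
Factor this polynomial as $(X-a)(X-b)$. Then $d_{ij}=a+b$ and $p_{ij}=-ab$, and both are nonzero.

*First row.* If $i\preceq j$, then (Y1) at $(i,i,j)$ and at $(i,j,j)$, divided by $d_{ij}$, gives
$$f_{ij}(d_{ii})=f_{ij}(d_{jj})=0.$$
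For $i,j\in C_\nu$ we have $c_{ij}=c_{ji}=0$ by (4), so $d_{ii}=d_{ij}=d_{jj}$. Call this value $v_\nu$. If $\ell\ge2$, taking $i,j$ in different classes shows that every $v_\nu$ is $a$ or $b$. If $\ell=1$, put $a=b=v_1$. Thus $R$ has standard data.

### Sufficiency

Let $R$ have standard data. Table 1 shows that $R$ is invertible. It also shows that the sliding rule holds: a pair $(i,j)$ with $j\not\preceq i$ belongs to the second or third row, and sliding changes neither the row nor the components involved.

In (Y2) we may assume $c_{ij}\neq0$, so that $i,j$ lie in different classes. The bracket is symmetric in $i,j$, so we may assume $d_{ji}=0$. It then equals $d_{jk}(d_{ij}-d_{ik})$, which vanishes by the rule. In (Y3) we may likewise assume $d_{kj}=0$, and the bracket $d_{ij}(d_{jk}-d_{ik})$ vanishes by the rule.

In (Y1), if $d_{ij}=0$ or $d_{jk}=0$, then both sides vanish, by the rule for $(j,i)$ or for $(k,j)$ respectively. Otherwise $i\preceq j\preceq k$. If these indices occupy one class or three classes, both sides again vanish. If they occupy two classes, (Y1) says $(a+b)(d_{jj}-a)(d_{jj}-b)=0$, which is true. $\blacksquare$

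### Three consequences

Let $V_s$ be the span of the $e_i$ with $i\in\Lambda_s$. Table 1 gives
$$R(V_s\otimes V_t)=V_t\otimes V_s\quad\text{for all }s,t, \tag{5}$$
$$R=\kappa_{st}R^{-1}\quad\text{on }V_s\otimes V_t\text{ for }s\ne t, \tag{6}$$
$$R+a_sb_sR^{-1}=a_s+b_s\quad\text{on }V_s\otimes V_s. \tag{7}$$
Indeed, for (7), each block of $R$ on $V_s\otimes V_s$ is either a scalar $a_s$ or $b_s$, or a $2\times2$ matrix with trace $a_s+b_s$ and determinant $a_sb_s$.

## 3. Proof of (A) and (B)

**(A).** For diagonal $\mu$,
$$\operatorname{tr}_2\big(R(1\otimes\mu)\big)e_i=\Big(\sum_j d_{ij}\mu_j\Big)e_i .$$
The same formula holds for the charge-conserving operator $R^{-1}$, with its own coefficients $d'_{ij}$. By Table 1 and (6), $d_{ij}=d'_{ij}=0$ when $i,j$ lie in different components. So $(R,\mu,\alpha)$ is an enhancement if and only if its restriction to every $V_s$ is one, and it suffices to solve (1) for $m=1$.

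Let $i\in C_\nu$. By (7), $d'_{ij}=(a+b-d_{ij})/(ab)$. This equals $(a+b)/(ab)$, $1/v_\nu$ or $0$ according as $j$ lies in an earlier class, in $C_\nu$, or in a later class. Put
$$\tau_\nu=\sum_{i\in C_\nu}\mu_i,\qquad y_\nu=\frac1\alpha-\frac{a+b}{ab}(\tau_1+\dots+\tau_\nu),\qquad y_0=\frac1\alpha.$$
Equation (1) for $R^{-1}$ then says that $\tau_\nu=v_\nu y_{\nu-1}$ for all $\nu$. This triangular system has exactly one solution $(\tau_1,\dots,\tau_\ell)$. For that solution,
$$y_\nu=\Big(1-\frac{a+b}{ab}\,v_\nu\Big)y_{\nu-1}=q^{\theta_\nu}y_{\nu-1}.$$
Hence $y_\nu=q^{h_\nu}/\alpha$, and the solution is (2).

Once the equation for $R^{-1}$ holds, (7) shows that $\operatorname{tr}_2(R(1\otimes\mu))$ is the scalar
$$(a+b)\operatorname{tr}\mu-\frac{ab}{\alpha}=-ab\,y_\ell=\frac{\mathcal E}{\alpha}. \tag{8}$$
So equation (1) for $R$ says that $\alpha^2=\mathcal E$. This proves the first assertion of (A).

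For the second, equality of the $\mathcal E_s$ is clearly necessary. If it holds, let $\alpha$ be a square root of the common value. The right side of (2) is nonzero, so dividing it equally among the $\mu_i$ with $i\in C_\nu$ gives an invertible $\mu$. $\blacksquare$

**(B).** In each component, $a=uQ$ and $b=-uQ^{-1}$. Hence $q=Q^2$ and $u(Q-Q^{-1})=a+b\ne0$, so $Q^2\neq1$. By (A), $\alpha^2=u^2Q^{2n}$, so $\varepsilon=\pm1$. Note that $\alpha=uA$, $ab/\alpha=-uA^{-1}$ and $a+b=uz$.

Let $m=1$. By (7), the skein relation in (T) applies. Divided by $u$, it reads
$$A\,T(L_+)-A^{-1}T(L_-)=z\,T(L_0).$$
By (8),
$$T(\bigcirc)=\operatorname{tr}\mu=\frac{\alpha+ab/\alpha}{a+b}=\delta.$$
Now (P) gives $T(L)=\delta P_L(A,z)$. $\blacksquare$

## 4. Proof of (C)

Let $L=\widehat\xi$ with $\xi\in B_r$, braids being read from bottom to top. For a word $x\in\{1,\dots,m\}^r$ put $V_x=V_{x_1}\otimes\dots\otimes V_{x_r}$. Then $V^{\otimes r}=\bigoplus_xV_x$, and $\mu^{\otimes r}$ preserves every summand.

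Colour the strands of $\xi$ so that their bottom ends read $x$. By (5), $\rho(\xi)$ maps $V_x$ onto $V_{\xi x}$, where $\xi x$ is the word read at the top. So only words with $\xi x=x$ contribute to the trace, and these are exactly the colourings of the components of $L$.

For such a word, let $T(\xi,x)$ be the trace of $\rho(\xi)\mu^{\otimes r}$ on $V_x$. Let $T_s$ be the invariant of the enhancement restricted to $V_s$, and put $T_s(\varnothing)=1$. By (B) for these restrictions, it suffices to prove
$$T(\xi,x)=\prod_{s<t}\omega_{st}^{\operatorname{lk}(L_s,L_t)}\prod_sT_s(L_s). \tag{9}$$

Neither of the following moves affects the truth of (9).

*Conjugation.* Replace $(\xi,x)$ by $(\gamma\xi\gamma^{-1},\gamma x)$, where $\gamma\in B_r$. The left side is unchanged, because $\rho(\gamma)$ maps $V_x$ onto $V_{\gamma x}$ and commutes with $\mu^{\otimes r}$. The right side is unchanged, because the coloured closures are isotopic.

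*Switching a crossing between colours $s\ne t$.* By (6), $\alpha^{-1}R=\omega_{st}\,(\alpha^{-1}R)^{-1}$ on $V_s\otimes V_t$. So changing such a crossing from negative to positive multiplies the left side by $\omega_{st}$. It does the same to the right side, since it raises $\operatorname{lk}(L_s,L_t)$ by one and leaves the other factors unchanged.

By a conjugation, arrange that $x_1\le\dots\le x_r$. Then switch crossings so that the smaller colour passes in front at every crossing of two different colours. The colours can now be placed in disjoint parallel layers, one behind another.

Within its own layer, the braid $\xi_s$ formed by the strands of colour $s$ can be isotoped, with its ends fixed, into the vertical strip containing those ends. These strips can be taken disjoint, because $x$ is sorted. Hence $\xi$ is the side-by-side product of $\xi_1,\dots,\xi_m$.

For this braid every $\operatorname{lk}(L_s,L_t)$ is zero. On $V_x$, the operator $\rho(\xi)\mu^{\otimes r}$ is the tensor product of the operators whose traces define the $T_s(\widehat{\xi_s})$. Taking traces gives (9). $\blacksquare$

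## 5. Proof of (D)

Let $\Lambda_s$ consist of $|n_s|+2$ singleton classes, with signs adding up to $n_s$. Put
$$u_s=\varepsilon_sQ_s^{-n_s},\qquad a_s=u_sQ_s,\qquad b_s=-u_sQ_s^{-1},\qquad\kappa_{st}=\omega_{st}.$$
Since $Q_s^2\ne1$, we have $a_s+b_s\neq0$, so these are standard data. Define $R$ by Table 1, choosing any $c_{ij}$ with the prescribed products $p_{ij}$. By Proposition 1, $R$ is a Yang–Baxter operator.

For every $s$ we have $\mathcal E_s=u_s^2Q_s^{2n_s}=1$, so (A) gives a diagonal enhancement with $\alpha=1$. Computed with the square root $u_s$ of $-a_sb_s$, its parameters in (B) are the given $Q_s,n_s,\varepsilon_s$. By (C), its invariant is the prescribed state sum. $\blacksquare$

This completes the proof of the Theorem.

## 6. Non-diagonal enhancements

**Proposition 2.** *Let $R$ be a charge-conserving Yang–Baxter operator, and let $\mu\in\mathrm{GL}(V)$ be arbitrary. Then $(R,\mu,\alpha)$ is an enhancement if and only if the following three conditions hold.*

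1. *The map $\mu$ preserves the span of every class.*
2. *In every component $\alpha^2=\mathcal E$, and the trace of $\mu$ on the span of each $C_\nu$ is the right side of (2).*
3. *The map $\mu\otimes\mu$ commutes with the diagonal operator $K\colon e_i\otimes e_j\mapsto c_{ij}\,e_i\otimes e_j$.*

*In that case the link invariant is given by (3). In particular, it depends only on $R$ and $\alpha$.*

*Proof.* Write $\mu e_i=\sum_j\mu_{ji}e_j$. Then
$$\operatorname{tr}_2\big(R(1\otimes\mu)\big)e_i=\Big(\sum_jd_{ij}\mu_{jj}\Big)e_i+\sum_{j\ne i}c_{ij}\mu_{ji}\,e_j .$$
By Table 1, $c_{ij}\neq0$ exactly when $i,j$ lie in different classes, and the same is true for $R^{-1}$. So the off-diagonal part of (1) is equivalent to condition 1. The diagonal part is the system solved in Section 3, with $\mu_{jj}$ in place of $\mu_j$. That solution did not use $\mu_j\ne0$, so the diagonal part is equivalent to condition 2.

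Write $R=D+SK$, where $D(e_i\otimes e_j)=d_{ij}\,e_i\otimes e_j$ and $S$ exchanges the two factors. The operator $\mu\otimes\mu$ always commutes with $S$. Under condition 1 it commutes with $D$, because $d_{ij}$ depends only on the classes of $i$ and $j$. It therefore commutes with $R$ if and only if condition 3 holds.

Finally, $\mu$ preserves every $V_s$, the restrictions to the $V_s$ are enhancements, and (8) holds for each of them. The proofs of (B) and (C) used nothing else about the enhancement, so (3) follows. $\blacksquare$
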